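\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ind}{\mathbf 1}

\title[From Gibbs measures to white noise]
{From Gibbs measures to white noise: a short proof and the exact range of the cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the measures
$$dQ_{0,\beta}^{(p)} = Z_\beta^{-1}\ind_{\{\int_\T u^2\le K\beta^{-1/2}\}}
e^{-\frac12\int_\T u^2+\beta\int_\T u^p}dP_{0,\beta},\qquad p=3,4,$$
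where $P_{0,\beta}$ is the mean zero Wiener measure on the circle with variance $\beta^{-1}$.
Oh, Quastel and Valk\'o stated that they converge to white noise as $\beta\to0$ for every $K>\frac12$.
For $p=4$ this is true only below a threshold $K_*\approx 2.0926$, found recently by Forlano, Oh, Okamoto and Tolomeo.
We give a short proof of the convergence in the whole range where it holds, using Gaussian concentration for the $L^4$-norm and a change of the mass parameter.
A separate argument shows that the convergence fails for all $K\ge K_*$, including the threshold itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The interpolating measures}

Let $\T=\R/\Z$, and let $H^s_0(\T)$ be the Sobolev space of real distributions on $\T$ with mean zero.
Take independent complex Gaussians $g_n$, $n\ge1$, whose real and imaginary parts are independent and centered with variance $\frac12$, and put $g_{-n}=\overline{g_n}$.
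The mean zero white noise $Q_0$ is the law of $\sum_{n\ne0}g_ne^{2\pi inx}$, a probability measure on $H_0^s(\T)$ for $s<-\frac12$.
For $\beta>0$, the mean zero Wiener measure $P_{0,\beta}$ is the law of $\sum_{n\neq0}(4\pi^2\beta n^2)^{-1/2}g_ne^{2\pi inx}$.
Weighting it by $e^{-\frac12\int u^2}$ and normalizing gives the law $\mu_\beta$ of
\begin{equation}\label{series}
u^\beta(x)=\sum_{n\ne0}\frac{g_n}{\sqrt{1+4\pi^2\beta n^2}}\,e^{2\pi inx}.
\end{equation}
Throughout, $0<\beta\le1$, and we write
\[
L=\beta^{-1/2},\qquad M(u)=\int_\T u^2,\qquad V(u)=\beta\int_\T u^4,\qquad \Omega=\{M\le KL\}.
\]
For $p=3,4$, Oh, Quastel and Valk\'o \cite{OQV} introduced the probability measures
\begin{equation}\label{Q}
dQ_{0,\beta}^{(p)}=Z_\beta^{-1}\,\ind_\Omega\,e^{\beta\int_\T u^p}\,d\mu_\beta .
\end{equation}
From now on, $Z_\beta$ denotes the normalization in \eqref{Q}.

Theorem 1.1 of \cite{OQV} asserts that $Q_{0,\beta}^{(p)}$ converges weakly to $Q_0$ for $p=3,4$ and all $K>\frac12$.
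\emph{In this generality the assertion is false}, as follows from the work of Forlano, Oh, Okamoto and Tolomeo \cite{FOOT} in a slightly different setting.
We prove it for every pair $(p,K)$ for which it is true, and we disprove it for the other pairs. Set
\begin{equation}\label{Kstar}
K_*=\min_{\om>1}\frac{2\om^3+3\om-3}{3(\om^2-1)}\approx2.0926 .
\end{equation}

\begin{theorem}\label{thm1}
Suppose that $p=3$ and $K>\frac12$, or that $p=4$ and $\frac12<K<K_*$.
Then $Q_{0,\beta}^{(p)}\to Q_0$ weakly on $H_0^s(\T)$ as $\beta\to0$, for every $s<-\frac12$.
Moreover, the total variation distance between $Q_{0,\beta}^{(p)}$ and $\mu_\beta$ tends to $0$, and $Z_\beta$ tends to $1$ if $p=3$ and to $e^{3/4}$ if $p=4$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $p=4$ and $K\ge K_*$. Then, as $\beta\to0$, we have $Z_\beta\to\infty$, and $Q_{0,\beta}^{(4)}$ does not converge weakly to $Q_0$ on $H^s_0(\T)$ for any $s<-\frac12$.
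\end{theorem}

\begin{remark}\label{REM:gap}
The tail estimate in \cite[Lemma 4.1]{OQV} would bound $Z_\beta$ for every $K$, so it cannot hold as stated. (We use the numbering of the arXiv version.)
In Section 5 of that paper, a probability is bounded by $\exp(-\frac q3\ln\beta^{-1}+2q\ln q)$, and then $q\sim\beta^{-3/4}$ is chosen. With this choice the exponent is positive.
The direct argument given there for $p=3$ does not use this step.
\end{remark}

Heuristically, the threshold comes from bumps of the form $L\phi(Lx)$.
For such a bump, the gain $V$, the Gaussian cost and the mass $M$ are all of order $L$. The gain exceeds the cost once the cutoff leaves enough mass for the bump.

As in \cite{OQV}, the heart of Theorem \ref{thm1} is the uniform integrability of the weight in \eqref{Q}.
We estimate the tail of the norm $V^{1/4}$ and never expand the polynomial $V$.
The mean of this norm is at most $1$, while a bump has $V^{1/4}\sim L^{1/4}$.
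Hence Gaussian concentration, with the sharp Sobolev constant, loses nothing at leading order.
The cutoff is used only through the inequality $\ind_\Omega\le e^{\frac12(\om^2-1)(KL-M)}$, which replaces $\mu_\beta$ by a Gaussian measure with mass parameter $\om^2$.
To estimate the probability that $V\ge\ld$, we choose $\om$ according to $\ld$.
This one estimate covers all $\ld\geq 1$ and produces the constant $K_*$.

\subsection{Focusing Gibbs measures and the phase transition}

Gibbs measures with an $L^2$-cutoff were introduced by Lebowitz, Rose and Speer \cite{LRS}.
Bourgain \cite{B} constructed them by Fourier analysis and proved their invariance for the nonlinear Schr\"odinger equation, KdV and mKdV.
The argument in \cite{OQV} combines his dyadic decomposition with Wick ordering and hypercontractivity.

After rescaling, $\beta\to0$ is an infinite volume limit on a circle of length $L$.
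Rider \cite{R} studied such a limit at strong coupling.
Tolomeo and Weber \cite{TW} identified the critical scaling, which is that of $Q_{0,\beta}^{(4)}$, and showed that small and large coupling constants lead to different local limits.

The closest work to ours is \cite{FOOT}. It treats the weight $e^{\sigma V}$, for real and complex fields without the mean zero condition, and finds an explicit threshold $\sigma_*(K)$.
Below the threshold the limit is a white noise. Above it, the limit is a white noise of smaller variance plus a randomly placed Dirac mass.
That paper also points out that the claimed boundedness of $Z_\beta$ for all $K$ is incorrect.
Local limits, for general powers, are found in the companion paper \cite{FHT} by Forlano, H\"ofer and Tolomeo.
Our condition $K<K_*$ is their condition $\sigma_*(K)>1$; see Section \ref{SEC:rem}.
Thus the threshold and the behavior on either side of it are due to \cite{FOOT}, which proves much more than we do.

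What is new here is mainly the proof.
In \cite{FOOT}, the bound on $Z_\beta$ below the threshold is obtained from the Bou\'e--Dupuis variational formula and a decomposition of its almost optimizers. The estimates on $Z_\beta$ take up Sections 4 and 5 there, some 35 pages, after two preparatory sections.
Here it is Section \ref{SEC:tail}, and the only result quoted in the proof of Theorem \ref{thm1} is the Gaussian concentration inequality.
The case $K=K_*$ of Theorem \ref{thm2} is not covered by the main theorems of \cite{FOOT,FHT}, and appears to be new. We do not identify the limit in that case.

The individual tools are classical. Concentration of Gaussian norms goes back to \cite{Bor,TIS}.
The change of mass is Cram\'er's tilting, and Gaussian measures with a modified mass also appear in \cite{FOOT,FHT}.
Sharp Gagliardo--Nirenberg inequalities were used to locate thresholds for Gibbs measures in \cite{LRS,OST,TW}.

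\subsection{White noise for KdV and mKdV on $\T$}

The real-valued applications in \cite{OQV} are not affected by Theorem \ref{thm2}.
The measures $Q_{0,\beta}^{(3)}$ are used there to reprove the invariance of white noise for KdV, first shown in \cite{QV}. This needs only the case $p=3$ of Theorem \ref{thm1}.
The measures $Q_{0,\beta}^{(4)}$ are used to exhibit $Q_0$ as a weak limit of invariant measures for mKdV. For this, one admissible cutoff, such as $K=1$, is enough.

\medskip

Section \ref{SEC:conc} contains the concentration estimate.
In Section \ref{SEC:proof} we derive Theorem \ref{thm1} from an exponential moment bound, which is proved in Section \ref{SEC:tail}.
Sections \ref{SEC:lower} and \ref{SEC:fail} prove Theorem \ref{thm2} and are not needed for Theorem \ref{thm1}.
Section \ref{SEC:rem} treats other coupling constants and the defocusing sign.

\section{Concentration of the $L^4$-norm}\label{SEC:conc}

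For $\om\ge1$, let $\mu_{\beta,\om}$ be the law of
\[
u(x)=\sum_{n\ne0}\sigma_ng_ne^{2\pi inx},\qquad \sigma_n=(\om^2+4\pi^2\beta n^2)^{-1/2}.
\]
Thus $\mu_{\beta,1}=\mu_\beta$. In real form, $u=\sum_k\xi_ke_k$, where the $\xi_k$ are independent standard Gaussians and the $e_k$ are sines and cosines, orthonormal for the norm
\[
\|h\|_{\HH_\om}^2=\int_\T\big(\om^2h^2+\beta h_x^2\big),\qquad h\in H^1_0(\T).
\]
Each $u(x)$ is a centered Gaussian with variance $\sum_{n\ne0}\sigma_n^2$. Comparing this sum with an integral gives
\begin{equation}\label{moments}
\frac L{2\om}-2\le\E M=\sum_{n\ne0}\sigma_n^2\le\frac L{2\om},\qquad
\E V=3\beta(\E M)^2\le\frac34 .
\end{equation}
Also $\operatorname{Var}M=2\sum_{n\neq0}\sigma_n^4\le L$.

Since $M=2\sum_{n\ge1}|\hat u_n|^2$, a comparison of the Gaussian densities of each $\hat u_n$ shows that $e^{-\frac12(\om^2-1)M}d\mu_\beta$ equals $d\mu_{\beta,\om}$ times the constant
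\[
\prod_{n\ge1}\frac{1+4\pi^2\beta n^2}{\om^2+4\pi^2\beta n^2}=\frac{\om\sinh(L/2)}{\sinh(\om L/2)} .
\]
Here we used Euler's product for $\sinh$. In other words,
\begin{equation}\label{tilt}
d\mu_\beta=\om\,\frac{1-e^{-L}}{1-e^{-\om L}}\,
\exp\Big(\frac{\om^2-1}2M-\frac{\om-1}2L\Big)\,d\mu_{\beta,\om}.
\end{equation}
The fraction in front of the exponential lies in $[\frac12,1]$.

The next lemma is Sz.-Nagy's sharp inequality \cite{N}. Its validity for mean zero periodic functions is also known; see \cite{OST,TW}.
We include a short proof based on the primitive of $h^2$, a known device (compare \cite{BL}).

\begin{lemma}\label{LEM:sob}
For $h\in H_0^1(\T)$, we have $\displaystyle V(h)\le\frac3{16L\om^3}\|h\|_{\HH_\om}^4$.
\end{lemma}

\begin{proof}
Since $h$ has mean zero, it vanishes somewhere, and we may assume $h(0)=h(1)=0$.
Let $F(x)=\int_0^xh^2-\frac12M(h)$. Then $\int_0^1F^2h^2=\int_0^1F^2F'=M(h)^3/12$. Hence
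\[
\int_0^1h^4=\int_0^1h^2F'=-2\int_0^1Fhh_x\le\frac1{\sqrt3}M(h)^{3/2}\|h_x\|_{L^2}.
\]
With $a=\om^2M(h)$ and $b=\beta\|h_x\|_{L^2}^2$, this reads $V(h)\le(\sqrt3L\om^3)^{-1}(a^3b)^{1/2}$.
The inequality of arithmetic and geometric means gives $a^3b\le\frac{27}{256}(a+b)^4$, and the lemma follows.
\end{proof}

We use the Gaussian concentration inequality in the following form \cite{TIS}, \cite[Theorem 5.6]{BLM}: if $\xi$ is a standard Gaussian vector in $\R^d$ and $f:\R^d\to\R$ is $\kappa$-Lipschitz, then
\begin{equation}\label{gauss}
\PP\big(f(\xi)-\E f(\xi)\ge y\big)\le e^{-y^2/(2\kappa^2)},\qquad y\geq0.
\end{equation}

\begin{lemma}\label{LEM:conc}
Let $m=\int V^{1/4}d\mu_{\beta,\om}$. Then $m\le1$, and for $y\ge0$ and either sign,
\begin{equation}\label{conc}
\mu_{\beta,\om}\big(\pm(V^{1/4}-m)\ge y\big)\le\exp\Big(-2y^2\sqrt{L\om^3/3}\,\Big).
\end{equation}
\end{lemma}

\begin{proof}
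The bound $m\le1$ follows from \eqref{moments}.
Since $V^{1/4}$ is a norm, Lemma \ref{LEM:sob} shows that $\xi\mapsto\pm V(\sum_{k\le d}\xi_ke_k)^{1/4}$ is $\kappa$-Lipschitz with $\kappa^4=3/(16L\om^3)$.
Apply \eqref{gauss} and let $d\to\infty$. This is legitimate because $\E\|\sum_{k>d}\xi_ke_k\|_{L^4}^4\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{SEC:proof}

Let $f_\beta=\ind_\Omega\,e^{\beta\int_\T u^p}$. The following bound is proved in the next section.

\begin{proposition}\label{PROP:exp}
For $p$ and $K$ as in Theorem \ref{thm1}, there is $r>1$ such that $\int f_\beta^r\,d\mu_\beta$ stays bounded as $\beta\to0$.
\end{proposition}

We first check that $f_\beta$ tends to a constant in $\mu_\beta$-probability.
Since $K>\frac12$, $\E M\le L/2$ and $\operatorname{Var}M\le L$, Chebyshev's inequality gives $\mu_\beta(\Omega)\to1$.
By \eqref{conc} with $\om=1$, we have $\|V^{1/4}-m\|_{L^4(\mu_\beta)}\to0$.
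By \eqref{moments}, $\E V\to\frac34$. Hence $m^4\to\frac34$, and $V\to\frac34$ in probability.
Finally, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cubic}
\beta\int_\T|u|^3\le(\beta MV)^{1/2}\le(KV/L)^{1/2}\qquad\text{on }\Omega .
\end{equation}
Therefore $f_\beta\to c_p$ in probability, where $c_3=1$ and $c_4=e^{3/4}$.

For $\eps>0$, H\"older's inequality gives
\[
\int|f_\beta-c_p|\,d\mu_\beta\le\eps+\|f_\beta-c_p\|_{L^r(\mu_\beta)}\,\mu_\beta\big(|f_\beta-c_p|>\eps\big)^{1-1/r}.
\]
By Proposition \ref{PROP:exp}, the left side tends to $0$.
So $Z_\beta\to c_p$ and $\int|Z_\beta^{-1}f_\beta-1|\,d\mu_\beta\to0$, which is the statement on total variation.

It remains to see that $\mu_\beta\to Q_0$. The series \eqref{series} with $\beta=0$ has law $Q_0$, and for $s<-\frac12$,
\[
\E\|u^\beta-u^0\|_{H^s_0}^2=\sum_{n\ne0}|n|^{2s}\big(1-(1+4\pi^2\beta n^2)^{-1/2}\big)^2\longrightarrow0
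\]
by dominated convergence. This proves Theorem \ref{thm1}. \qed

\section{The tail estimate}\label{SEC:tail}

For $\om\ge1$, put
\[
B_K(\om)=\frac K2(\om^2-1)-\frac12(\om-1).
\]
By \eqref{Kstar}, $K_*$ is the largest $K$ for which $B_K(\om)\le\om^3/3$ for all $\om\ge1$.

\begin{lemma}\label{LEM:tail}
Let $K>0$ and $\ld\ge1$, and set $\om=\max\{1,(3\ld/L)^{1/3}\}$. Then
\begin{equation}\label{tail}
\mu_\beta\big(\Omega\cap\{V\ge\ld\}\big)\le(3\ld)^{1/3}\exp\big(LB_K(\om)-2\ld+4\ld^{3/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega$, the density in \eqref{tilt} is at most $\om e^{LB_K(\om)}$, and $\om\le(3\ld)^{1/3}$.
Since $L\om^3/3\ge\ld$, Lemma \ref{LEM:conc} gives
\[
\mu_{\beta,\om}(V\ge\ld)\le\exp\big(-2\ld^{1/2}(\ld^{1/4}-1)^2\big)\le\exp\big(-2\ld+4\ld^{3/4}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:exp}]
\leavevmode

\noindent$\bullet$ {\bf $p=4$:} For $K<K_*$, we have
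\[
B_K(\om)\le\frac K{K_*}B_{K_*}(\om)\le\frac K{K_*}\cdot\frac{\om^3}3 .
\]
In Lemma \ref{LEM:tail}, either $L\om^3/3=\ld$, or $\om=1$ and $B_K(\om)=0$. In both cases $LB_K(\om)\le K\ld/K_*$. Thus
\[
\mu_\beta\big(\Omega\cap\{V\ge\ld\}\big)\le(3\ld)^{1/3}\exp\big(-(2-K/K_*)\ld+4\ld^{3/4}\big)
\]
for all $\ld\ge1$ and $\beta\le1$. Any $r$ with $1<r<2-K/K_*$ will do.

\smallskip
\noindent$\bullet$ {\bf $p=3$:} If $L\ge16K$, then \eqref{cubic} gives $f_\beta^2\le\exp(\frac12V^{1/2})$.
By Lemma \ref{LEM:conc} with $\om=1$, we have $\mu_\beta(V^{1/2}\ge y)\le e^{-(\sqrt y-1)^2}$ for $y\ge1$. So $r=2$ will do.
\end{proof}

The proof of Theorem \ref{thm1} is now complete.

\section{Lower bound on the normalization: $K\ge K_*$}\label{SEC:lower}

In this section and the next, $p=4$ and $K\ge K_*$. Implicit constants may depend on $K$ but not on $\beta$. Let
\[
G(\om)=B_K(\om)-\frac{\om^3}3,\qquad\gamma=\max_{\om\ge1}G(\om).
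\]
By \eqref{Kstar}, $\gamma\ge0>G(1)$. The roots of $G'(\om)=K\om-\frac12-\om^2$ have product $\frac12$, so at most one of them exceeds $1$.
Hence the maximum is attained at a single point $\om_0>1$, and
\begin{equation}\label{om0}
K=\om_0+\frac1{2\om_0}.
\end{equation}
We write $t=\om_0^3/3$.

\begin{proposition}\label{PROP:lower}
For small $\beta$, we have $Z_\beta\gtrsim L^{3/8}e^{\gamma L}$.
\end{proposition}

We shift $\mu_{\beta,\om_0}$ by a soliton and then sum over its positions.
The sum gives a factor $L$, while keeping $M$ within $O(1)$ of the cutoff costs only $L^{-1/2}$. This decides the case $K=K_*$, in which $\gamma=0$.

We need the Berry--Esseen theorem \cite[Section XVI.5]{F}: if $X_1,\dots,X_d$ are independent and their sum has variance $v^2>0$, then the distribution function of $v^{-1}\sum(X_n-\E X_n)$ differs from the standard normal one by at most $Cv^{-3}\sum\E|X_n-\E X_n|^3$, with an absolute constant $C$.
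By passing to the limit, the same holds for series converging in $L^2$.

\begin{proof}
Write $\om=\om_0$.

\smallskip
\noindent$\bullet$ {\bf The soliton.}
The function $\phi(y)=\frac\om{\sqrt2}\operatorname{sech}(\om y)$ satisfies
\[
\om^2\phi-\phi''=4\phi^3,\qquad\int_\R\phi^2=\om,\qquad\int_\R\phi^4=t.
\]
Define smooth functions on $\T$ by
\[
\Phi(x)=L\sum_{k\in\Z}\phi(L(x+k))-\int_\R\phi,\qquad R=\om^2\Phi-\beta\Phi''-4\beta\Phi^3 .
\]
Then $\Phi$ has mean zero. Uniformly for $|x|\le\frac12$, the exponential decay of $\phi$ gives
\[
\Phi(x)=L\phi(Lx)+O(1),\qquad\om^2\Phi(x)-\beta\Phi''(x)=4L\phi(Lx)^3+O(1).
\]
It follows that $\|R\|_{L^\infty}+\|\Phi\|_{L^1}=O(1)$ and
\begin{equation}\label{Phi}
\begin{gathered}
M(\Phi)=\om L+O(1),\qquad V(\Phi)=tL+O(1),\\
\|\Phi\|_{\HH_\om}^2=4V(\Phi)+\int_\T R\Phi=4tL+O(1).
\end{gathered}
\end{equation}
For $n\ne0$ we have $\hat\Phi_n=\int_\R\phi(y)e^{-2\pi iny/L}dy$. Since $\phi,\phi'\in L^1(\R)$, this gives $|\hat\Phi_n|\lesssim\sigma_n$.

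\smallskip
\noindent$\bullet$ {\bf The fluctuation.}
Let $w$ have law $\mu_{\beta,\om}$. For a constant $D_0$, let $\mathcal E$ be the set where
\begin{align*}
&\text{(a)}\quad KL-D_0\le M(\Phi+w)\le KL,\\
&\text{(b)}\quad\Big|\int_\T Rw\Big|\le\tfrac18\log L,
\qquad\qquad\text{(c)}\quad\|w\|_{L^4}\le\tfrac14\|\Phi\|_{L^4}.
\end{align*}
The variable in (b) is a centered Gaussian with bounded variance, so (b) fails with probability $O(L^{-1})$.
So does (c), by Markov's inequality, since $\E V(w)\le1$ and $V(\Phi)\sim L$.

The variable in (a) is the sum of the independent variables $X_n=2|\hat\Phi_n+\sigma_ng_n|^2$, $n\ge1$.
Its mean is $KL+O(1)$ by \eqref{moments}, \eqref{om0} and \eqref{Phi}.
We have $\operatorname{Var}X_n=4\sigma_n^4+8\sigma_n^2|\hat\Phi_n|^2\sim\sigma_n^4$ and $\E|X_n-\E X_n|^3\lesssim\sigma_n^6$.
Thus the total variance is comparable to $L$, and the third moments sum to $O(L)$.
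By the Berry--Esseen theorem, (a) has probability at least $(cD_0-C)L^{-1/2}$ for large $L$, with $c,C>0$ independent of $D_0$.
Fixing $D_0$ large, we obtain $\mu_{\beta,\om}(\mathcal E)\ge L^{-1/2}$ for large $L$.

\smallskip
\noindent$\bullet$ {\bf The shift.}
Let $S=\Phi+\mathcal E$, a subset of $\Omega$. By \eqref{tilt}, (a) and the Cameron--Martin formula,
\[
\int_Se^Vd\mu_\beta\gtrsim e^{LB_K(\om)}\int_{\mathcal E}
\exp\Big(V(\Phi+w)-\int_\T(4\beta\Phi^3+R)w-\tfrac12\|\Phi\|_{\HH_\om}^2\Big)d\mu_{\beta,\om}(w).
\]
Convexity gives $V(\Phi+w)\ge V(\Phi)+4\beta\int\Phi^3w$. By \eqref{Phi} and (b), the exponent in the integral is therefore at least $-tL-\frac18\log L-O(1)$. Since $B_K(\om)-t=\gamma$,
\begin{equation}\label{onesite}
\int_Se^Vd\mu_\beta\gtrsim L^{-5/8}e^{\gamma L}.
\end{equation}

\smallskip
\noindent$\bullet$ {\bf The translates.}
Choose a constant $b$ such that, for large $L$, the interval $I=\{|x|<b/(2L)\}$ satisfies $\|\Phi\|_{L^4(\T\setminus I)}\le\frac15\|\Phi\|_{L^4}$.
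If $\operatorname{dist}(y,\Z)\ge b/L$, then $I$ and $I-y$ are disjoint, so
\[
\|\Phi-\Phi(\cdot-y)\|_{L^4(I)}\ge\big(\tfrac45-\tfrac15\big)\|\Phi\|_{L^4}>\tfrac12\|\Phi\|_{L^4}.
\]
By (c), the spatial translates of $S$ by $jb/L$, $0\le j<\lfloor L/b\rfloor$, are then pairwise disjoint.
Since $\mu_\beta$, $M$ and $V$ are translation invariant, each of them lies in $\Omega$ and satisfies \eqref{onesite}. Summing over $j$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{SEC:fail}

Proposition \ref{PROP:lower} shows that $Z_\beta\to\infty$. This alone does not exclude weak convergence to $Q_0$.
We show that $M$ stays close to the cutoff under $Q_\beta:=Q_{0,\beta}^{(4)}$, and that this is incompatible with a white noise limit.

\begin{lemma}\label{LEM:LLN}
As $\beta\to0$, we have $L^{-1}\log Z_\beta\to\gamma$, and $V/L\to t$ in $Q_\beta$-probability.
\end{lemma}

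\begin{proof}
For integers $\ld\ge0$, let $J_\ld$ be the integral of $e^Vd\mu_\beta$ over $\Omega\cap\{\ld\le V<\ld+1\}$.
By Lemma \ref{LEM:tail}, the sum of the $J_\ld$ with $\ld\le L/3$ is $O(1)$, and for $\ld>L/3$,
\begin{equation}\label{J}
J_\ld\lesssim\ld^{1/3}\exp\big(LG(\om)+4\ld^{3/4}\big),\qquad\text{where }\ld=L\om^3/3 .
\end{equation}
Fix $\eps>0$. The function $3(\gamma-G(\om))/\om^3$ is continuous on $[1,\infty)$, vanishes only at $\om_0$, and tends to $1$ at infinity.
So there is $c_\eps>0$ such that $LG(\om)\le\gamma L-c_\eps\ld$ whenever $|\ld/L-t|\ge\eps$.
Since $\gamma\ge0$, we conclude that
\[
\sum_{|\ld/L-t|\ge\eps}J_\ld\le C_\eps e^{\gamma L}.
\]
This is $o(Z_\beta)$ by Proposition \ref{PROP:lower}, which proves the second claim.
The remaining $O(L)$ terms add up to at most $e^{\gamma L+O(L^{3/4})}$ by \eqref{J}. Together with Proposition \ref{PROP:lower}, this proves the first claim.
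\end{proof}

\begin{lemma}\label{LEM:sat}
Let $c_0=K(\om_0^2-1)/2>0$. For every $D>0$,
\[
q(D):=\liminf_{\beta\to0}Q_\beta\big(M\le KL-KD\big)\le e^{-c_0D}.
\]
\end{lemma}

\begin{proof}
Write $Z(L)$ for $Z_\beta$, and let $\theta=1+D/L$.
If $u$ has law $\mu_{\beta,\theta}$, then $\theta u$ has law $\mu_{\beta/\theta^2}$, and $(\beta/\theta^2)^{-1/2}=L+D$. Hence
\[
Z(L+D)=\int\ind_{\{M\le KL/\theta\}}\,e^{\theta^2V}d\mu_{\beta,\theta}.
\]
Using \eqref{tilt} with $\om=\theta$, we obtain, as $L\to\infty$,
\[
\frac{Z(L+D)}{Z(L)}=\big(e^{D/2}+o(1)\big)\int\ind_{\{M\le KL/\theta\}}\,e^{(\theta^2-1)(V-M/2)}\,dQ_\beta .
\]
Now $KL/\theta\ge KL-KD$ and $(\theta^2-1)L\to2D$. Moreover, $M\le KL$ under $Q_\beta$, and $V/L\to t$ in probability. Therefore
\[
\liminf_{L\to\infty}\frac{Z(L+D)}{Z(L)}\ge e^{(2t-K+\frac12)D}\,q(D).
\]
The left side is at most $e^{\gamma D}$, since otherwise iteration would contradict $L^{-1}\log Z(L)\to\gamma$.
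Finally, \eqref{om0} gives $2t-K+\frac12-\gamma=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $Q_\beta\to Q_0$ weakly on $H_0^s(\T)$.
Fix $N\ge16$, and let $z=\sum_{1\le|n|\le N}\hat u_ne^{2\pi inx}$.
Under $Q_0$, the variable $\|z\|_{L^2}^2$ has mean $2N$ and variance $4N$, and $\E\|z\|_{L^4}^4=12N^2$. So the open set
\[
\mathcal O=\big\{\|z\|_{L^2}^2>2N-4\sqrt N,\ \|z\|_{L^4}<3\sqrt N\big\}
\]
has $Q_0(\mathcal O)\ge1-\frac14-\frac{12}{81}>\frac12$.
By weak convergence and Lemma \ref{LEM:LLN}, the set $A=\mathcal O\cap\Omega\cap\{V\le2tL\}$ satisfies $Q_\beta(A)\ge\frac12$ for small $\beta$.
Since $z^2$ has at most $4N+1$ Fourier modes, on $A$ we have
\[
\|z\|_{L^\infty}\le(4N+1)^{1/4}\|z\|_{L^4}\le5N^{3/4}.
\]

We now shrink the low modes. Let $\eta=N^{-1/2}$ and $Tu=u-\eta z$. For $u\in A$,
\[
M(Tu)=M(u)-(2\eta-\eta^2)\|z\|_{L^2}^2\le KL-\sqrt N .
\]
By convexity and \eqref{cubic},
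\[
V(Tu)\ge V(u)-4\eta\|z\|_{L^\infty}\,\beta\int_\T|u|^3\ge V(u)-20\sqrt{2Kt}\,N^{1/4}.
\]
The map $T$ multiplies $2N$ real Gaussian coordinates by $1-\eta$ and fixes the others. Hence
\[
\int_{T(A)}e^Vd\mu_\beta=\int_Ae^{V(Tu)}(1-\eta)^{2N}\exp\Big(\big(\eta-\tfrac{\eta^2}2\big)\|z\|_{\HH_1}^2\Big)d\mu_\beta .
\]
Here $(1-\eta)^{2N}\ge e^{-2\sqrt N-2}$. As $\|z\|_{\HH_1}\ge\|z\|_{L^2}$, the last exponential is at least $e^{2\sqrt N-5}$ on $A$.
Thus, for small $\beta$,
\[
Q_\beta\big(M\le KL-\sqrt N\big)\ge Q_\beta(T(A))\ge\tfrac12\exp\big(-7-20\sqrt{2Kt}\,N^{1/4}\big).
\]
By Lemma \ref{LEM:sat} with $D=\sqrt N/K$, the right side is at most $e^{-c_0\sqrt N/K}$. This is false for large $N$.
\end{proof}

\section{Remarks}\label{SEC:rem}

We end with two variants of Theorem \ref{thm1} that need no new estimate.

\medskip
\noindent$\bullet$ {\bf Other coupling constants:}
Let $K>\frac12$ and $\sigma>0$, and replace the weight $e^V$ by $e^{\sigma V}$. Define
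\[
\sigma_*(K)=\min_{\om>1}\frac{\om^3}{3B_K(\om)}=\frac{2(1+\rho)^2}{K^2(1+2\rho)},\qquad\rho=\sqrt{3K^2-3K+1},
\]
where the minimum is attained at $\om=(1+\rho)/K$.
This is the threshold of \cite[(1.13)]{FOOT} for real fields, and $\sigma_*(K)>1$ exactly when $K<K_*$.
In the proof of Lemma \ref{LEM:tail}, take $\om=\max\{1,(3\sigma^2\ld/L)^{1/3}\}$.
Then $L\om^3/3\ge\sigma^2\ld$ and $LB_K(\om)\le\sigma^2\ld/\sigma_*(K)$. So, for $\ld\ge1$,
\[
\mu_\beta\big(\Omega\cap\{V\ge\ld\}\big)\le C_\sigma\ld^{1/3}\exp\Big(-\Big(2-\frac\sigma{\sigma_*(K)}\Big)\sigma\ld+4\sigma\ld^{3/4}\Big).
\]
Section \ref{SEC:proof} then gives convergence to $Q_0$ for all $\sigma<\sigma_*(K)$, and the normalization tends to $e^{3\sigma/4}$.

\medskip
\noindent$\bullet$ {\bf Defocusing sign:}
The weight $e^{-V}$ is bounded by $1$ and tends to $e^{-3/4}$ in $\mu_\beta$-probability.
By Section \ref{SEC:proof}, the probability measures proportional to $e^{-V}d\mu_\beta$ converge weakly to $Q_0$ on $H_0^s(\T)$, $s<-\frac12$. This recovers the defocusing theorem of \cite{OQV}.

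\end{document}
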